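\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\bir}{\sim_{\mathrm{bir}}}

\title{Carrell's conjecture without weak factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We give a short proof of the theorem of Hu and Wu, conjectured by
Carrell, that a smooth complex projective variety is rational if it
carries a holomorphic vector field whose zero set is finite and
nonempty. The proof pairs the boundary strata of one degeneration in
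two ways, by their sources and by their sinks under a multiplicative
group. Its tools are equivariant resolution of singularities and the
Bia{\l}ynicki-Birula decomposition. It uses neither weak factorization
nor the Grothendieck ring.
\end{abstract}

\maketitle

\section{Introduction}

Carrell's conjecture \cite[page~33]{Carrell} predicts the rationality
of a projective manifold on which some holomorphic vector field has
finitely many zeros, and at least one. The Bia{\l}ynicki-Birula
decomposition \cite{BialynickiBirula} settles it for generators of
multiplicative group actions, and the difficulty lies with the additive
group. Partial results are due to Konarski, for a linear part with one
Jordan block, and to Hwang, up to dimension five and for a totally
degenerate zero; see \cite[Section~1]{HuWu} for references. Hu and Wu
proved the full conjecture \cite[Theorem~1.1]{HuWu}. They cut the
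complement of the additive fixed points into cylinders and apply a
birational invariant of the dimension-graded Grothendieck ring
\cite{NicaiseOttem}. The existence of that invariant rests on a graded
form of Bittner's presentation \cite{Bittner}, and hence on the weak
factorization theorem \cite{AKMW}.

All varieties are irreducible and defined over \(\CC\). The function
field of \(X\) is \(\CC(X)\), birational equivalence is written
\(\bir\), and \(\PP(V)\) is the space of lines in a vector space \(V\).
The additive and multiplicative groups are \(\Ga\) and \(\Gm\), and
\(X^{G}\) is the fixed locus of a group \(G\). In a representation of
\(\Gm\), the part of weight \(k\) is the subspace on which each
\(a\in\Gm\) acts by \(a^{k}\). Zeros of vector fields are counted as
points, with no condition on their multiplicities.

\begin{theorem}[Hu--Wu]\label{theorem:main}
Suppose that a holomorphic vector field \(v\) on a smooth projective
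variety \(X\) has a finite, nonempty set of zeros. Then \(X\) is
rational.
\end{theorem}

We prove this without weak factorization. A variety \(Y\) with an
additive action and finitely many fixed points is placed in a family
over \(\Aff^{1}\) whose total space carries an action of
\(\Ga\rtimes\Gm\). After resolution, the total space has a normal
crossing boundary. All its strata fall into pairs with a common source,
and those over \(0\) also fall into pairs with a common sink. Following
the two pairings alternately gives a chain of birational equivalences
from \(Y\) to projective space. Section~\ref{section:strata} contains
the pairing lemma, Section~\ref{section:additive} treats additive
actions, and Section~\ref{section:flow} deduces the theorem.

Besides standard facts on algebraic group actions, we quote only the
Bia{\l}ynicki-Birula theorem and canonical resolution of singularities.
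The proof in \cite{HuWu} depends on both, the second through
\cite{AKMW}. Its other ingredients, including the cylinder
decomposition and the Carrell--Lieberman vanishing theorem, are not
needed here.

Several ideas are borrowed. The reduction in Section~\ref{section:flow}
follows \cite[Section~4]{HuWu} and goes back to Lieberman
\cite{Lieberman}. Actions of \(\Ga\rtimes\Gm\) with one additive fixed
point were studied by Akyildiz and Carrell \cite{AkyildizCarrell}.
Comparing the two ends of a \(\Gm\)-action is the idea of birational
cobordism, due to Morelli and W{\l}odarczyk \cite{Wlodarczyk}.
Birational classes of the strata of a degeneration were used by Nicaise
and Shinder \cite{NicaiseShinder} and by Kontsevich and Tschinkel
\cite{KontsevichTschinkel}. Alternating between two pairings is the
involution principle of Garsia and Milne \cite{GarsiaMilne}. No theorem
from the papers in this paragraph is used in the proof.

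\section{Sources and sinks of strata}\label{section:strata}

Let \(\Gm\) act on a smooth quasi-projective variety \(Z\). For a
connected component \(C\) of \(Z^{\Gm}\), put
\[
  Z^{+}(C)=\{z:\lim_{a\to 0}a\cdot z\in C\},\qquad
  Z^{-}(C)=\{z:\lim_{a\to\infty}a\cdot z\in C\}.
\]
We use the Bia{\l}ynicki-Birula theorem in the following form; see
\cite[Section~4]{BialynickiBirula} or \cite[Theorem~13.47]{Milne}.
The sets \(C\), \(Z^{+}(C)\), and \(Z^{-}(C)\) are smooth locally
closed subvarieties. Their tangent spaces at \(c\in C\) are the parts
of \(T_{c}Z\) of zero, nonnegative, and nonpositive weight,
respectively. Zariski locally over \(C\), each of \(Z^{\pm}(C)\) is
equivariantly the product of the base with a representation of \(\Gm\).

Call \(C\) the \emph{source} of \(Z\) if \(Z^{+}(C)\) is dense, or
equivalently if \(T_{c}Z\) has no negative weight for \(c\in C\).
Call it the \emph{sink} if \(Z^{-}(C)\) is dense, or equivalently if
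there is no positive weight. Since limits are unique, \(Z\) has at most
one source and at most one sink. It has a source if every point has a
limit at \(0\), and a sink if every point has a limit at \(\infty\).

If \(C\) is the source or the sink and has codimension \(r\), the local
product structure gives
\begin{equation}\label{equation:cell}
  Z\bir C\times\PP^{r}.
\end{equation}
If \(r\geq 1\), it also gives
\begin{equation}\label{equation:quotient}
  \CC(Z)^{\Gm}\simeq\CC(C\times\PP^{r-1}).
\end{equation}
Indeed, \(\CC(Z)=\CC(C)(x_{1},\ldots,x_{r})\), where the \(x_{i}\) are
eigenvectors of nonzero weight. After an invertible monomial
substitution, \(x_{1},\ldots,x_{r-1}\) have weight zero and \(x_{r}\)
does not. The invariant field is then
\(\CC(C)(x_{1},\ldots,x_{r-1})\).

Now let \(E=\bigcup_{i}E_{i}\) be a simple normal crossing divisor on a
smooth variety \(W\). A \emph{stratum} is a connected component of an
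intersection \(E_{I}=\bigcap_{i\in I}E_{i}\), where we allow
\(E_{\varnothing}=W\). There are finitely many strata. Each is a smooth
closed subvariety and determines its index set \(I\). A connected group
acting on \(W\) and preserving \(E\) preserves every stratum.

\begin{lemma}\label{lemma:pairing}
Let \(\Gm\) act on a smooth quasi-projective variety \(W\), preserving
a simple normal crossing divisor \(E\). Let \(C\) be a connected
component of \(W^{\Gm}\).
\begin{enumerate}
\item[(a)] If \(W^{-}(C)\subseteq E\), the strata with a source
contained in \(C\) can be partitioned into pairs having the same
source.
\item[(b)] If \(W^{+}(C)\subseteq E\), the strata with a sink contained
in \(C\) can be partitioned into pairs having the same sink.
\end{enumerate}
\end{lemma}

\begin{proof}
Inverting the action exchanges the two statements, so we prove (a).
Fix a component \(E_{h}\) of \(E\) containing the irreducible variety
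\(W^{-}(C)\). For \(c\in C\), the hyperplane \(T_{c}E_{h}\) contains
all vectors of nonpositive weight. The line \(T_{c}W/T_{c}E_{h}\)
therefore has positive weight.

Let \(Z\) be a stratum with index set \(I\) and source
\(S\subseteq C\). Form \(I'\) by adding \(h\) to \(I\) if it is absent
and removing it if it is present. Since \(S\subseteq E_{h}\), there is
a unique component \(Z'\) of \(E_{I'}\) containing \(S\). One of
\(Z,Z'\) is a divisor in the other, with normal line
\(T_{c}W/T_{c}E_{h}\) at each \(c\in S\). Hence \(T_{c}Z\) and
\(T_{c}Z'\) agree in all nonpositive weights. The fixed loci of \(Z\)
and \(Z'\) are smooth, nested, and of the same dimension along \(S\),
so \(S\) is a component of \((Z')^{\Gm}\). As \(T_{c}Z'\) has no
negative weight, \(S\) is the source of \(Z'\). The same construction
takes \(Z'\) back to \(Z\), and \(Z'\ne Z\).
\end{proof}

\section{The degeneration of an additive action}\label{section:additive}

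We need equivariant resolution in the following form. Suppose that a
linear algebraic group acts on a quasi-projective variety \(M\) and
preserves an effective Cartier divisor \(\Delta\). Then there is an
equivariant projective birational morphism \(W\to M\), with \(W\)
smooth, such that the inverse image of \(\Delta\) has simple normal
crossing support. It is an isomorphism over any open set on which
\(M\) and \(\Delta_{\mathrm{red}}\) are both smooth. This is the
canonical resolution of \(M\) followed by the canonical embedded
resolution of the reduced inverse image of \(\Delta\)
\cite{BierstoneMilman}. The action lifts by functoriality
\cite[3.9.1]{Kollar}.

\begin{proposition}\label{proposition:additive}
Let \(N\) be a nilpotent endomorphism of a finite-dimensional vector
space \(V\), and let \(Y\subseteq\PP(V)\) be a smooth closed subvariety
invariant under \(\exp(tN)\) for all \(t\in\CC\). If the set
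\(P=Y\cap\PP(\ker N)\) is finite, then \(Y\) is rational.
\end{proposition}

\begin{proof}
We may suppose that \(d=\dim Y\) is positive.

\emph{The degeneration.}
A Jordan basis gives a decomposition \(V=\bigoplus_{j\geq 0}V_{j}\)
with \(V_{0}=\ker N\) and \(NV_{j}\subseteq V_{j-1}\) for \(j\geq 1\).
Let \(\lambda(a)\) act on \(V_{j}\) by \(a^{-j}\), so that
\(\lambda(a)N\lambda(a)^{-1}=aN\). The limit at \(0\) of a point
\(y\in\PP(V)\) is its nonzero component of largest index \(j\). Thus
\begin{equation}\label{equation:limit}
  \lim_{a\to 0}\lambda(a)y\in\PP(V_{0})
  \quad\Longrightarrow\quad y\in\PP(V_{0}).
\end{equation}
The group \(B=\Ga\rtimes\Gm\) acts on \(\PP(V)\times\Aff^{1}\) by
\[
  \alpha_{t}(y,u)=(\exp(tN)y,u),\qquad
  a\cdot(y,u)=(\lambda(a)y,au),
\]
with \(a\alpha_{t}a^{-1}=\alpha_{at}\). Embed \(Y\times\Gm\) in this
product by \((y,u)\mapsto(\lambda(u)y,u)\). The image is
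\(B\)-invariant: on \(Y\times\Gm\), the element \(a\) scales the second
factor, and \(\alpha_{t}\) sends \((y,u)\) to \((\exp(tu^{-1}N)y,u)\).

Take the closure of the image and blow up its reduced invariant
subscheme \(P\times\Aff^{1}\). Then apply equivariant resolution, with
\(\Delta\) the sum of the exceptional divisor and the divisor of \(u\).
We obtain a smooth \(B\)-variety \(W\) and an equivariant projective
morphism
\[
  (\pi,u)\colon W\longrightarrow\PP(V)\times\Aff^{1}
\]
such that \(u^{-1}(\Gm)=(\operatorname{Bl}_{P}Y)\times\Gm\) and the set
\[
  E=u^{-1}(0)\cup\pi^{-1}(\PP(V_{0}))
\]
is a simple normal crossing divisor. Call a stratum \emph{vertical} if
it lies in \(u^{-1}(0)\). Vertical strata are projective. The remaining
strata are \(W\) itself and, for each \(p\in P\), the closure \(D_{p}\)
of \(\PP(T_{p}Y)\times\Gm\). Each \(D_{p}\) is rational of
dimension~\(d\).

\emph{The pairing by sources.}
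The function \(u\) is proper and satisfies \(u(a\cdot w)=au(w)\).
Hence every point of \(W\) has a limit at \(0\), and a point has a limit
at \(\infty\) exactly when it lies in \(u^{-1}(0)\). It follows that
every stratum has a source, and that the strata with a sink are exactly
the vertical ones. It also follows that \(W^{-}(C)\subseteq E\) for
every component \(C\) of \(W^{\Gm}\). Applying
Lemma~\ref{lemma:pairing}(a) to each \(C\) partitions all strata into
pairs with a common source.

\emph{The pairing by sinks.}
Let \(c\) be a point of the sink of a vertical stratum \(Z\), and let
\(C\) be the component of \(W^{\Gm}\) through \(c\). The curve
\(t\mapsto\alpha_{t}(c)\) lies in \(Z\), and
\(a\cdot\alpha_{t}(c)=\alpha_{at}(c)\). Its velocity at \(t=0\)
therefore lies in the part of \(T_{c}Z\) of weight one, which is zero
because \(c\) is in the sink. Applying \(\pi\), we find that \(\pi(c)\)
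is an eigenline of \(N\), so \(\pi(c)\in\PP(V_{0})\). Since
\(\PP(V_{0})\) is a connected component of \(\PP(V)^{\Gm}\), it contains
all of \(\pi(C)\). Now \eqref{equation:limit} gives
\[
  W^{+}(C)\subseteq\pi^{-1}(\PP(V_{0}))\subseteq E.
\]
Applying Lemma~\ref{lemma:pairing}(b) to each such \(C\) partitions the
vertical strata into pairs with a common sink.

\emph{The path.}
For a variety \(S\) of dimension at most \(d\), let
\(\langle S\rangle\) be the birational class of
\(S\times\PP^{d-\dim S}\). Label each stratum by \(\langle S\rangle\),
where \(S\) is its source. Since \(\CC(W)^{\Gm}=\CC(Y)\), formula
\eqref{equation:quotient} shows that \(W\) has label
\(\langle Y\rangle\). Any other stratum \(Z\) has dimension at most
\(d\), so its label is \(\langle Z\rangle\) by \eqref{equation:cell}.
If \(Z\) has a sink \(S'\), the same formula gives
\(\langle Z\rangle=\langle S'\rangle\). Thus both pairings preserve
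labels.

Form a finite graph with the strata as vertices and with one edge for
each pair in either pairing; double edges are allowed. The vertical
strata have degree two, while \(W\) and the \(D_{p}\) have degree one.
The connected component of \(W\) is therefore a path whose other end is
some \(D_{p}\). Labels are constant along the path, so
\(\langle Y\rangle=\langle D_{p}\rangle=\langle\PP^{d}\rangle\), that
is, \(Y\bir\PP^{d}\).
\end{proof}

\begin{remark}
The graph also shows that \(P\) is a single point, as in
\cite[Proposition~3.1]{HuWu}. A path joining two vertices of degree one
alternates between the pairings, beginning and ending with a source
edge, so its length is odd. Each edge changes the dimension of the
stratum by one. Hence no path joins two of the divisors \(D_{p}\).
\end{remark}

\section{The torus part of the flow}\label{section:flow}

The connected automorphism group \(\operatorname{Aut}^{0}(X)\) of a
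smooth projective variety is an algebraic group whose Lie algebra is
the space of algebraic vector fields \cite{MatsumuraOort}, and every
holomorphic vector field is algebraic \cite{Serre}. If a connected
linear algebraic group acts on \(X\), some very ample line bundle is
linearizable \cite[Corollary~1.6]{GIT}. Thus \(X\) embeds equivariantly
in the projective space of a representation.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let \(G\) be the Zariski closure of the flow of \(v\) in
\(\operatorname{Aut}^{0}(X)\). It is connected and commutative, and it
fixes each zero of \(v\). Choose a zero \(p\), with maximal ideal
\(\mathfrak{m}\subset\mathcal{O}_{X,p}\). The kernels of the
representations of \(G\) on \(\mathcal{O}_{X,p}/\mathfrak{m}^{k}\) form
a descending chain of closed subgroups. Their intersection is trivial,
because \(\bigcap_{k}\mathfrak{m}^{k}=0\) and \(X\) is irreducible. One
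of these representations is therefore faithful, and \(G\) is linear.

Embed \(X\) equivariantly in \(\PP(V)\) for a representation \(V\) of
\(G\). Being connected, commutative, and linear, \(G\) is the product of
a torus \(T\) and a unipotent group \(U\). Decompose \(v=v_{T}+v_{U}\)
accordingly in its Lie algebra. Then \(v_{U}\) acts on \(V\) by a
nilpotent endomorphism \(N\).

Choose a homomorphism \(\Gm\to T\) under which the finitely many
characters of \(T\) occurring in \(V\) remain distinct. Then \(\Gm\) and
\(T\) have the same fixed points in \(X\). Let \(Y\) be the source of
\(X\) for this action, so that \(Y=X\) when \(T\) is trivial. It is a
smooth projective variety, and \(X\bir Y\times\PP^{r}\) for some \(r\)
by \eqref{equation:cell}. The connected group \(U\) acts on \(X^{T}\),
so it preserves the component \(Y\). Since \(v_{T}\) vanishes along
\(Y\), every point of \(Y\cap\PP(\ker N)\) is a zero of \(v\). This set
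is therefore finite. Proposition~\ref{proposition:additive} shows that
\(Y\) is rational, and so \(X\) is rational.
\end{proof}

\end{document}
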